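\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{theorema}{Theorem A}
\newtheorem*{theoremb}{Theorem B}
\newtheorem*{theoremc}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\mA}{\mathfrak{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\MT}{M_{\widehat{T}}}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\leq}{\leqslant}
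\renewcommand{\geq}{\geqslant}

\title{Recurrence and rigidity of power-bounded operators and multipliers. The role of $c_0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Costakis, Manoussos and Parissis asked whether every power-bounded recurrent operator on a separable Banach space is rigid. We show that this holds on a given space if and only if the space contains no copy of $c_0$. In the absence of $c_0$, a generic vector detects strong convergence to the identity in any given bounded commutative semigroup of operators. In its presence, there is a recurrent surjective isometry $T$, for an equivalent norm, such that $T\oplus T$ is not recurrent. We then consider a power-bounded multiplier of a semisimple commutative Banach algebra, which Beltr\'an-Meneu, Galindo and Jord\'a compared with its Gelfand transform when the algebra is Tauberian and self-adjoint. We prove that their comparison holds for uniform rigidity in every such algebra, for rigidity in every Tauberian one, and for recurrence in every Tauberian one without $c_0$. Two examples, one self-adjoint and one Tauberian, show that neither hypothesis alone makes recurrent isometric multipliers rigid.
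\end{abstract}

\section{Introduction}

Recurrence asks that the states of a dynamical system come back close to where they started. Rigidity asks that they all do so at the same times. Both notions come from ergodic theory and topological dynamics. For linear operators they were compared systematically by Costakis, Manoussos and Parissis \cite{CMP}, following work of Eisner \cite{Ei} on Hilbert space contractions.

Let $T$ be a bounded operator on a complex Banach space $X$. A vector $x$ is \emph{recurrent} if $T^{n_k}x\to x$ for some strictly increasing sequence $(n_k)_k$ of positive integers, and $T$ is \emph{recurrent} if such vectors are dense. We call $T$ \emph{rigid} if one sequence $(n_k)_k$ serves for every $x\in X$, and \emph{uniformly rigid} if moreover $\|T^{n_k}-I\|\to0$. We write $T_{(N)}$ for the direct sum of $N$ copies of $T$. If $T$ is rigid, then every $T_{(N)}$ is recurrent.

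Question 9.5 of \cite{CMP}, in the form recorded in \cite{BGJ}, asks whether every power-bounded recurrent operator on a separable Banach space is rigid. Positive answers are known for operators with discrete spectrum \cite[Proposition 2.3]{Ei}, for cyclic operators (see \cite[Corollary 9.2]{CMP} and \cite{GLP}), on Hilbert spaces \cite[Theorem 5.2]{SS}, and for multipliers of unital commutative Banach algebras \cite[Proposition 2.3]{BS}. Recently Beltr\'an-Meneu, Galindo and Jord\'a \cite[Theorem A]{BGJ} obtained a positive answer for multipliers of semisimple commutative Banach algebras that are Tauberian and self-adjoint. They did so by showing that such a multiplier $T$ is recurrent, rigid or uniformly rigid exactly when the operator $\MT$ of multiplication by its Gelfand transform is.

In the other direction, Grivaux, L\'opez-Mart\'inez and Peris \cite{GLP}, and independently Saavedra and Stadlbauer \cite{SS}, found recurrent operators with non-recurrent direct sums on every separable infinite-dimensional Banach space. These operators derive from a construction of Aug\'e \cite{Au} and have unbounded powers. El Abdalaoui and Lin \cite[Proposition 7.1]{AL} separated rigidity from its weak-topology version for contractions on spaces of continuous functions.

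This paper has two aims. The first is to settle Question 9.5 on each separable Banach space. The second is to decide which of the hypotheses of \cite[Theorem A]{BGJ} are needed. The terminology used in the following statements is explained in Section~\ref{sec:prelim}.

Theorem A is proved in Subsections \ref{sub:noc0} and \ref{sub:c0}.

\begin{theorema}
For a separable Banach space $X$, the following are equivalent.
\begin{enumerate}
\item $X$ does not contain $c_0$.
\item For every bounded commutative semigroup $\cS$ of operators on $X$, there is a dense $G_\delta$ set of vectors $x$ with this property: if $(S_k)_k$ is a sequence in $\cS$ and $S_kx\to x$, then $S_k\to I$ strongly.
\item Every power-bounded recurrent operator on $X$ is rigid.
\item $T\oplus T$ is recurrent for every power-bounded recurrent operator $T$ on $X$.
\end{enumerate}
If $X$ contains $c_0$, then for each $N\geq1$ there are an equivalent norm on $X$ and a surjective isometry $T$ for that norm such that $T_{(N)}$ is recurrent and $T_{(N+1)}$ is not.
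\end{theorema}

The answer to Question 9.5 is therefore negative in general, but positive on all separable reflexive spaces, separable dual spaces and separable $L^1$-spaces. The vectors in assertion 2 play the part that vectors of maximal spectral type play for a unitary operator. Power boundedness cannot be relaxed to any unbounded rate of growth, even on a Hilbert space (Proposition~\ref{slow}).

Theorem B collects the positive results on multipliers. It is proved in Lemma~\ref{local}, Theorems \ref{recA}, \ref{URA} and \ref{rigidA}, and Corollary~\ref{recrig}.

\begin{theoremb}
Let $T$ be a power-bounded multiplier of a semisimple commutative Banach algebra $\mA$.
\begin{enumerate}
\item If $a\in\mA$ and $\widehat T(\supp\widehat a)$ is a Dirichlet subset of $\T$, then $a$ is recurrent.
\item $T$ is uniformly rigid if and only if $\MT$ is.
\item Let $\mA$ be Tauberian. Then $T$ is rigid if and only if $\MT$ is, and $\MT$ is recurrent if and only if $T_{(N)}$ is recurrent for every $N$.
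\item Let $\mA$ be Tauberian, and suppose that it is self-adjoint, or regular, or does not contain $c_0$. Then $T$ is recurrent if and only if $\MT$ is. If $\Delta(\mA)$ is $\sigma$-compact, this happens if and only if $T$ is rigid.
\item If $\mA$ is separable and does not contain $c_0$, then $T$ is recurrent if and only if it is rigid.
\end{enumerate}
\end{theoremb}

The self-adjoint case is due to \cite{BGJ}. It is also noted in \cite[Remark 4.14]{BGJ} that self-adjointness can be traded for a normality condition if $T^{-1}$ exists and is power bounded. Assertions 1--3 require none of these assumptions, and in assertion 5 the Tauberian property disappears as well.

Theorem C, proved in Examples \ref{ex1} and \ref{ex2}, shows that the remaining hypotheses cannot simply be deleted.

\begin{theoremc}
For each $N\geq1$ and each of the two conditions below, there are a separable semisimple commutative Banach algebra $\mA$ and a surjective isometric multiplier $T$ of $\mA$ that satisfy the condition, with $T_{(N)}$ recurrent and $T_{(N+1)}$ not recurrent. In particular, $T$ is recurrent and not rigid.
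\begin{enumerate}
\item $\mA$ is self-adjoint and regular, $\Delta(\mA)$ is countable and discrete, and $\MT$ is rigid.
\item $\mA$ is Tauberian and uniform, and $\MT$ is not recurrent.
\end{enumerate}
\end{theoremc}

The spectrum of a separable algebra is $\sigma$-compact. Hence both the Tauberian property and self-adjointness are needed in \cite[Theorem A(3)]{BGJ}. In \cite[Theorem A(2)]{BGJ}, self-adjointness is superfluous for the two kinds of rigidity, but not for recurrence.

\section{Preliminaries}\label{sec:prelim}

\subsection{Operators and copies of $c_0$}

If $T$ is power bounded, its recurrent vectors form a closed set \cite[Lemma 3.1]{CMP}. For such $T$, therefore, $T_{(N)}$ is recurrent if and only if any $N$ vectors are recurrent along a common sequence.

We say that $X$ \emph{contains $c_0$} if it has a closed subspace isomorphic to $c_0$. Two classical theorems will be used.

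\begin{theorem}[Bessaga and Pe\l czy\'nski \cite{BP}]\label{BP}
Suppose that $X$ does not contain $c_0$, and let $(u_i)_i$ be a sequence in $X$ such that the sums $\sum_{i\in F}u_i$, with $F\subseteq\N$ finite, form a bounded set. Then $\sum_iu_i$ converges unconditionally. In particular, $u_i\to0$.
\end{theorem}

\begin{theorem}[Sobczyk \cite{So}]\label{Sob}
In a separable Banach space, every subspace isomorphic to $c_0$ is complemented.
\end{theorem}

\subsection{Dirichlet sets and the Wiener algebra}

A set $E\subseteq\T$ is \emph{Dirichlet along} a strictly increasing sequence $(n_k)_k$ of positive integers if $t^{n_k}\to1$ uniformly on $E$. It is \emph{Dirichlet} if there is such a sequence. The Wiener algebra $A(\T)$ consists of the functions $f(t)=\sum_{n\in\Z}c_nt^n$ with $\|f\|_A=\sum_n|c_n|<\infty$. We write $A^+$ for the closed subalgebra where $c_n=0$ for all $n<0$.

\begin{lemma}[K\"orner {\cite[Lemma 4.1]{Ko}}; see {\cite[Lemma 4.3]{BGJ}}]\label{korner}
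If $E$ is Dirichlet along $(n_k)_k$, there are $\psi_k\in A(\T)$ such that $\psi_k(t)=t^{n_k}-1$ on $E$ and $\|\psi_k\|_A\to0$.
\end{lemma}

The next lemma says that Dirichlet sets are $AA^+$ sets. This is a known fact of harmonic analysis (see \cite{KK} for the restriction algebras of $A^+$), and we include the short proof.

\begin{lemma}\label{AAplus}
Let $E$ be a Dirichlet set. For every $f\in A(\T)$ there is $g\in A^+$ with $g=f$ on $E$ and $\|g\|_A\leq2\|f\|_A$.
\end{lemma}

\begin{proof}
Take $(n_k)_k$ and $(\psi_k)_k$ as in Lemma~\ref{korner}. Let $p$ be a partial sum of the Fourier series of $f$ with $\|f-p\|_A\leq\|f\|_A/4$. Choose $k$ so large that $t^{n_k}p\in A^+$ and $\|\psi_k\|_A\leq1/4$. Put
\[
g_0=t^{n_k}p,\qquad f_1=f-p-\psi_kp.
\]
Then $f=g_0+f_1$ on $E$, $\|g_0\|_A\leq\|f\|_A$ and $\|f_1\|_A\leq\|f\|_A/2$. Repeating this step with $f_1$ in place of $f$, and so on, gives $g_j\in A^+$ with $\|g_j\|_A\leq2^{-j}\|f\|_A$ and $f=\sum_{j\geq0}g_j$ on $E$. Take $g=\sum_{j\geq0}g_j$.
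\end{proof}

\subsection{Multipliers of commutative Banach algebras}

Let $\mA$ be a semisimple commutative Banach algebra, with spectrum $\Delta(\mA)$ and Gelfand transform $a\mapsto\widehat a\in C_0(\Delta(\mA))$. It is \emph{Tauberian} if the elements whose transform has compact support are dense. It is \emph{self-adjoint} if the transforms are closed under complex conjugation, and \emph{uniform} if $\|a^2\|=\|a\|^2$ for all $a$. It is \emph{regular} if for every closed $F\subseteq\Delta(\mA)$ and $\chi\notin F$, some $\widehat a$ vanishes on $F$ but not at $\chi$. In a regular algebra, for each compact $K\subseteq\Delta(\mA)$ there is $a$ with $\widehat a=1$ on $K$.

A \emph{multiplier} is a linear map $T\colon\mA\to\mA$ with $T(ab)=aT(b)$ for all $a,b$. It is bounded, and there is a unique bounded continuous function $\widehat T$ on $\Delta(\mA)$ such that $\widehat{Ta}=\widehat T\,\widehat a$ for all $a$. One has $\|\widehat T\|_\infty\leq\|T\|$. See \cite{Kan} for these facts. We denote by $\MT$ the operator $f\mapsto\widehat Tf$ on $C_0(\Delta(\mA))$. Its dynamics are described by the following result.

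\begin{proposition}[{\cite[Propositions 3.1 and 3.2, Corollary 3.4]{BGJ}}]\label{C0}
Let $\Omega$ be a locally compact Hausdorff space, let $\phi$ be a bounded continuous function on $\Omega$, and let $M_\phi f=\phi f$ on $C_0(\Omega)$.
\begin{itemize}
\item[(i)] $M_\phi$ is recurrent if and only if $\phi(K)$ is a Dirichlet subset of $\T$ for every compact $K\subseteq\Omega$.
\item[(ii)] $M_\phi$ is rigid if and only if $\phi^{n_k}\to1$ uniformly on compact sets, for some strictly increasing $(n_k)_k$.
\item[(iii)] $M_\phi$ is uniformly rigid if and only if $\phi(\Omega)$ is a Dirichlet subset of $\T$.
\item[(iv)] If $\Omega$ is $\sigma$-compact and $M_\phi$ is recurrent, then $M_\phi$ is rigid.
\end{itemize}
\end{proposition}

\section{Power-bounded operators on Banach spaces}

\subsection{Spaces without $c_0$}\label{sub:noc0}

In this subsection $\cS$ is a \emph{bounded commutative semigroup} of operators on a Banach space $X$. That is, $\cS$ is closed under products, its members commute, and there is $M\geq1$ with $\|S\|\leq M$ for all $S\in\cS$. We put $L=M+1$, so that $\|S-I\|\leq L$ on $\cS$.

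\begin{definition}
A vector $x$ \emph{controls} a vector $y$ if, for every sequence $(S_k)_k$ in $\cS$, $S_kx\to x$ implies $S_ky\to y$. For $c>0$, let $B(y,c)$ be the set of $x\in X$ such that for every $\varepsilon>0$ some $S\in\cS$ satisfies
\[
\|Sx-x\|<\varepsilon\quad\text{and}\quad\|Sy-y\|\geq c.
\]
\end{definition}

Thus $x$ fails to control $y$ exactly when $x\in B(y,1/m)$ for some $m\in\N$. Since $\cS$ is bounded, each $B(y,c)$ is closed, and so is the set of vectors controlled by a given $x$.

The following lemma is the main step. Moving along a line $x+\lambda y$ is a familiar device from the theory of vector measures, where it gives Rybakov's theorem \cite{Ry}. The use of telescoping products together with Theorem~\ref{BP} goes back to Kadets \cite{Kad}; see \cite{FK} for an application to compact orbits of commutative semigroups.

\begin{lemma}\label{line}
Suppose that $X$ does not contain $c_0$. For all $x,y\in X$ and $c>0$, the set $\Lambda=\{\lambda\in\C: x+\lambda y\in B(y,c)\}$ is finite.
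\end{lemma}

\begin{proof}
If $\|Sy-y\|\geq c$, then $\|(S-I)(x+\lambda y)\|\geq c|\lambda|-L\|x\|$. Hence $\Lambda$ is bounded. Suppose that it is infinite, and let $\lambda_*$ be an accumulation point. Replacing $x$ by $x+\lambda_*y$, we may assume that $\lambda_*=0$.

Choose nonzero $\lambda_i\in\Lambda$ with $|\lambda_{i+1}|\leq2^{-i}|\lambda_i|$ for $i\geq1$. Then choose $S_i\in\cS$ such that the vectors
\[
u_i=(S_i-I)y,\qquad r_i=(S_i-I)(x+\lambda_iy)
\]
satisfy $\|u_i\|\geq c$ and $\|r_i\|\leq2^{-i}|\lambda_i|$. With $A=1+L\|y\|$ we have
\begin{equation}\label{eq:x}
(S_i-I)x=r_i-\lambda_iu_i,\qquad\|(S_i-I)x\|\leq A|\lambda_i|.
\end{equation}

For a finite set $F\subseteq\N$, put $S_F=\prod_{i\in F}S_i$, with $S_\emptyset=I$, and $F_i=\{j\in F:j>i\}$. Then $\|S_F\|\leq M$, and telescoping gives
\begin{equation}\label{eq:tel}
S_F-I=\sum_{i\in F}S_{F_i}(S_i-I).
\end{equation}
Apply \eqref{eq:tel} to the set $F_i$ and use \eqref{eq:x}. This yields
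\[
\|(S_{F_i}-I)x\|\leq MA\sum_{j>i}|\lambda_j|\leq2MA|\lambda_{i+1}|\leq2MA\,2^{-i}|\lambda_i|.
\]
By \eqref{eq:x} and commutativity,
\[
\lambda_i(S_{F_i}-I)u_i=(S_{F_i}-I)r_i-(S_i-I)(S_{F_i}-I)x.
\]
Taking norms and dividing by $|\lambda_i|$, we obtain
\begin{equation}\label{eq:key}
\|(S_{F_i}-I)u_i\|\leq L(1+2MA)\,2^{-i}.
\end{equation}

Finally, \eqref{eq:tel} applied to $y$ reads
\[
\sum_{i\in F}u_i=(S_F-I)y-\sum_{i\in F}(S_{F_i}-I)u_i.
\]
By \eqref{eq:key}, the right-hand side has norm at most $L\|y\|+L(1+2MA)$, for every finite $F$. Theorem~\ref{BP} gives $u_i\to0$, which contradicts $\|u_i\|\geq c$.
\end{proof}

\begin{theorem}\label{generic}
Suppose that $X$ does not contain $c_0$, and let $Y$ be a closed separable subspace of $X$. The vectors of $Y$ that control every vector of $Y$ form a dense $G_\delta$ subset of $Y$.
\end{theorem}

\begin{proof}
Let $(y_j)_j$ be dense in $Y$. A vector controls every vector of $Y$ if and only if it controls every $y_j$. So the set in question is
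\[
Y\setminus\bigcup_{j,m\geq1}B(y_j,1/m).
\]
Each $Y\cap B(y_j,1/m)$ is closed. It has empty interior in $Y$: by Lemma~\ref{line}, for any $x\in Y$ there are arbitrarily small $\lambda$ with $x+\lambda y_j\notin B(y_j,1/m)$. Baire's theorem completes the proof.
\end{proof}

\begin{corollary}\label{noc0}
Let $T$ be a power-bounded recurrent operator on a Banach space $X$ that does not contain $c_0$. Then $T_{(N)}$ is recurrent for every $N$. If $X$ is separable, then $T$ is rigid.
\end{corollary}

\begin{proof}
Let $\cS=\{T^n:n\geq1\}$ and let $Y$ be a closed separable subspace. By Theorem~\ref{generic}, some $x\in Y$ controls every vector of $Y$. All vectors are recurrent, so $T^{n_k}x\to x$ for some strictly increasing $(n_k)_k$. Hence $T^{n_k}y\to y$ for all $y\in Y$. For the first assertion take $Y$ to be the span of $N$ given vectors, and for the second take $Y=X$.
\end{proof}

In the separable case the proof shows that a generic vector is hyper-recurrent in the sense of \cite{SS}. This extends \cite[Theorem 5.2]{SS} from Hilbert spaces to all separable spaces without $c_0$.

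\subsection{Spaces containing $c_0$}\label{sub:c0}

One construction will supply all our isometric examples. As in \cite{Au,GLP}, a diagonal operator is coupled to a dense sequence of functionals. Here the operator stays diagonal on a subspace of $\ell^\infty$, and the functionals are repeated in long runs.

Let $K$ be a nonempty compact metric space. Fix a sequence $(p_k)_{k\geq1}$ in $K$ with the following property:
\begin{equation}\label{runs}
\parbox{0.82\textwidth}{for every nonempty open $U\subseteq K$ and every $\ell\in\N$, there are arbitrarily large $j$ with $p_{j+1},\dots,p_{j+\ell}\in U$.}
\end{equation}
To obtain one, list a countable dense set so that each point occurs infinitely often, and repeat the $m$-th entry of the list $m$ times in a row. For a closed subspace $Y$ of $C(K)$, let
\[
X_Y=\bigl\{(g(p_k)+u_k)_{k\geq1}: g\in Y,\ u\in c_0\bigr\}\subseteq\ell^\infty.
\]
Every tail of $(p_k)_k$ is dense in $K$. So if $x=(g(p_k)+u_k)_k$, then $\|g\|_\infty=\limsup_k|x_k|$. Thus $g$ is determined by $x$, and we denote it by $Qx$. Moreover $\|g\|_\infty\leq\|x\|$ and $\|u\|\leq2\|x\|$, so $X_Y$ is closed in $\ell^\infty$ and isomorphic to $Y\oplus c_0$. In particular, it is separable.

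Put $z_k=e^{2\pi i/2^k}$ and define
\begin{equation}\label{defT}
Tx=(z_kx_k)_{k\geq1}.
\end{equation}
Since $z_k\to1$, both $Tx-x$ and $T^{-1}x-x$ belong to $c_0$ for every $x\in\ell^\infty$. Hence $T$ is a surjective isometry of $X_Y$.

\begin{proposition}\label{zeros}
Let $x^1,\dots,x^N\in X_Y$. The vector $(x^1,\dots,x^N)$ is recurrent for $T_{(N)}$ if and only if $Qx^1,\dots,Qx^N$ have a common zero in $K$.
\end{proposition}

\begin{proof}
Put $b_k=\max_i|x^i_k|$ and
\[
D(n)=\max_i\|T^nx^i-x^i\|=\sup_k|z_k^n-1|\,b_k.
\]

Assume that there is a common zero, and let $\varepsilon>0$. Choose a nonempty open set $U$ on which every $|Qx^i|$ is less than $\varepsilon$, and choose $\ell$ with $2\pi2^{-\ell}\sup_kb_k<\varepsilon$. Since $x^i_k-(Qx^i)(p_k)\to0$, property \eqref{runs} gives arbitrarily large $j$ such that $b_k<2\varepsilon$ for $j<k\leq j+\ell$. Take $n=2^j$. If $k\leq j$, then $z_k^n=1$. If $j<k\leq j+\ell$, then $|z_k^n-1|b_k\leq4\varepsilon$. If $k>j+\ell$, then $|z_k^n-1|\leq2\pi2^{j-k}\leq2\pi2^{-\ell}$. Therefore $D(2^j)\leq4\varepsilon$, and the vector is recurrent.

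Assume now that there is no common zero. By compactness, there are $\delta>0$ and $k_0$ with $b_k\geq\delta$ for all $k>k_0$. Given $n\geq1$, write $2^{k_0}n=2^vs$ with $s$ odd. Then $v\geq k_0$ and $z_{v+1}^{2^vs}=-1$, so $D(2^{k_0}n)\geq2\delta$. As $T$ is an isometry, $D(2^{k_0}n)\leq2^{k_0}D(n)$. Hence $D(n)\geq2^{1-k_0}\delta$ for every $n\geq1$.
\end{proof}

\begin{example}\label{exc0}
For each $N\geq1$ there is a surjective isometry $T$ of a space isomorphic to $c_0$ such that $T_{(N)}$ is recurrent and $T_{(N+1)}$ is not.
\end{example}

\begin{proof}
Let $K$ be the unit sphere of $\R^{2N+1}$, and let $Y$ be the complex span of the coordinate functions $t_1,\dots,t_{2N+1}$. Then $X_Y$ is isomorphic to $\C^{2N+1}\oplus c_0$, and hence to $c_0$. The vanishing of $N$ elements of $Y$ amounts to $2N$ homogeneous real linear equations in $2N+1$ unknowns, and these have a solution in $K$. On the other hand, the $N+1$ functions
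\[
t_1+it_2,\quad\dots,\quad t_{2N-1}+it_{2N},\quad t_{2N+1}
\]
have no common zero in $K$. Apply Proposition~\ref{zeros}.
\end{proof}

\begin{proof}[Proof of Theorem A]
The implication $1\Rightarrow2$ is Theorem~\ref{generic} with $Y=X$. The implication $2\Rightarrow3$ is the argument of Corollary~\ref{noc0}, and $3\Rightarrow4$ is clear.

Suppose that $X$ contains $c_0$, and let $X_Y$ and $T$ be as in Example~\ref{exc0}. By Theorem~\ref{Sob}, $X$ is isomorphic to $X_Y\oplus Z$ for some Banach space $Z$. The operator $T\oplus I_Z$ is a surjective isometry for the maximum norm. Its $N$-fold sum is recurrent and its $(N+1)$-fold sum is not. This proves the last assertion, and the case $N=1$ gives $4\Rightarrow1$.
\end{proof}

\begin{remark}
Theorem A also holds for real spaces. Lemma~\ref{line} works with real $\lambda$, and complex $c_0$, regarded as a real space, is isomorphic to real $c_0$.
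\end{remark}

\subsection{Beyond power boundedness}

A variant of the examples in \cite{GLP} shows that no weaker growth condition can replace power boundedness in Corollary~\ref{noc0}.

\begin{proposition}\label{slow}
Let $(\omega_n)_n$ be positive numbers tending to infinity. There is a recurrent operator $T$ on a separable Hilbert space such that $\|T^n\|=O(\omega_n)$ and $T\oplus T$ is not recurrent.
\end{proposition}

\begin{proof}
Choose integers $1=m_1<m_2<\cdots$ such that $q_j=m_{j+1}/m_j$ is an integer with $q_j\geq2^j$, and such that $\omega_n\geq j$ whenever $j\geq2$ and $n\geq m_j$. Let $\mu_j$ be the uniform probability measure on $\{e^{2\pi ir/m_{j+1}}:0\leq r<q_j\}$, and let $z$ denote the variable on $\T$. The numbers $d_j(n)=\|z^n-1\|_{L^2(\mu_j)}$ satisfy
\begin{equation}\label{eq:d}
d_j(n)\leq\min\Bigl(2,\frac{2\pi n}{m_j}\Bigr),\qquad
d_j(n)=\begin{cases}0&\text{if }m_{j+1}\mid n,\\ \sqrt2&\text{if }m_j\mid n\text{ and }m_{j+1}\nmid n.\end{cases}
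\end{equation}
The last value follows from $\int z^n\,d\mu_j=0$, which holds in that case.

Let $(w_j)_j$ be a dense sequence in the unit sphere of the dual of the Hilbert space $\C^2$. On the Hilbert sum $H=\C^2\oplus\bigoplus_jL^2(\mu_j)$, define
\[
T\bigl(\xi,(f_j)_j\bigr)=\bigl(\xi,(zf_j+(z-1)w_j(\xi))_j\bigr).
\]
This operator is bounded, because $\sum_jd_j(1)^2<\infty$. By induction,
\begin{equation}\label{eq:pow}
(T^n-I)\bigl(\xi,(f_j)_j\bigr)=\bigl(0,((z^n-1)(f_j+w_j(\xi)))_j\bigr).
\end{equation}
If $m_J\leq n<m_{J+1}$, then \eqref{eq:d} gives $\sum_jd_j(n)^2\leq4J+8\pi^2$. So $\|T^n\|=O(\sqrt J)=O(\omega_n)$.

Let $x=(\xi,(f_i)_i)$, with only finitely many $f_i$ nonzero. For large $j$, \eqref{eq:d} and \eqref{eq:pow} give
\[
\|T^{m_j}x-x\|^2\leq2|w_j(\xi)|^2+\|\xi\|^2\sum_{i>j}\Bigl(\frac{2\pi m_j}{m_i}\Bigr)^2\leq2|w_j(\xi)|^2+\frac{8\pi^2\|\xi\|^2}{q_j^2}.
\]
Some norm-one functional annihilates $\xi$, so a subsequence of $(w_j(\xi))_j$ tends to $0$. Hence $x$ is recurrent. Such vectors are dense, so $T$ is recurrent.

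Finally, let $e_1,e_2$ be the standard basis of $\C^2$, and let $\|x^s-(e_s,0)\|<1/8$ for $s=1,2$. Given $n\geq1$, take $j$ with $m_j\mid n$ and $m_{j+1}\nmid n$, and then $s$ with $|w_j(e_s)|\geq1/\sqrt2$. The $j$-th component in \eqref{eq:pow} shows that
\[
\|T^nx^s-x^s\|\geq\sqrt2\Bigl(\frac1{\sqrt2}-\frac18\Bigr)-\frac28>\frac12.
\]
Thus a nonempty open subset of $H\oplus H$ contains no recurrent vector of $T\oplus T$.
\end{proof}

\section{Multipliers on semisimple commutative Banach algebras}

In this section $\mA$ is a semisimple commutative Banach algebra and $T$ is a power-bounded multiplier of $\mA$.

Two lemmas pass between the norm of $\mA$ and the spectrum. The first follows the proof of \cite[Lemma 4.4]{BGJ}, where self-adjointness is used to bound the negative powers of $T$. Lemma~\ref{AAplus} lets us avoid negative powers altogether.

\begin{lemma}\label{local}
Let $C\subseteq\Delta(\mA)$ be such that $\widehat T(C)$ is a subset of $\T$ that is Dirichlet along $(n_k)_k$. There are numbers $\varepsilon_k\to0$ such that
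\[
\|T^{n_k}a-a\|\leq\varepsilon_k\|a\|
\]
for every $a\in\mA$ whose Gelfand transform vanishes outside $C$.
\end{lemma}

\begin{proof}
By Lemmas \ref{korner} and \ref{AAplus}, there are $g_k(t)=\sum_{n\geq0}c_{k,n}t^n$ in $A^+$ with $g_k(t)=t^{n_k}-1$ on $\widehat T(C)$ and $\|g_k\|_A\to0$. The operator $g_k(T)=\sum_{n\geq0}c_{k,n}T^n$ has norm at most $\varepsilon_k=\|g_k\|_A\sup_{n\geq0}\|T^n\|$.

Let $\widehat a$ vanish outside $C$. For $\chi\in C$,
\[
\chi(g_k(T)a)=g_k(\widehat T(\chi))\,\widehat a(\chi)=(\widehat T(\chi)^{n_k}-1)\,\widehat a(\chi)=\chi(T^{n_k}a-a).
\]
For $\chi\notin C$ the first and last terms are both zero, because $\chi(T^na)=0$ for all $n\geq0$. Semisimplicity gives $T^{n_k}a-a=g_k(T)a$.
\end{proof}

\begin{lemma}\label{back}
Let $K\subseteq\Delta(\mA)$ be compact. There are $a_1,\dots,a_N\in\mA$ such that, for any sequence $(n_k)_k$ with $T^{n_k}a_i\to a_i$ for all $i$, one has $\widehat T^{n_k}\to1$ uniformly on $K$. If $\mA$ is self-adjoint or regular, one can take $N=1$.
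\end{lemma}

\begin{proof}
By compactness, there are $a_1,\dots,a_N$ and $\delta>0$ with $\max_i|\widehat a_i|\geq\delta$ on $K$. If $\mA$ is self-adjoint, they can be replaced by the single element with transform $\sum_i|\widehat a_i|^2$. If $\mA$ is regular, they can be replaced by an element whose transform is $1$ on $K$. In all cases, after adjusting $\delta$,
\[
\delta\,|\widehat T(\chi)^n-1|\leq\max_i\|T^na_i-a_i\|\qquad(\chi\in K,\ n\geq1).\qedhere
\]
\end{proof}

\subsection{Recurrence}

\begin{theorem}\label{recA}
Consider the following statements.
\begin{itemize}
\item[(i)] $T_{(N)}$ is recurrent for every $N$.
\item[(ii)] $\MT$ is recurrent.
\item[(iii)] $T$ is recurrent.
\end{itemize}
Statement (i) always implies (ii) and (iii). If $\mA$ is Tauberian, then (ii) implies (i). If $\mA$ is self-adjoint, or regular, or does not contain $c_0$, then (iii) implies (ii).
\end{theorem}

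\begin{proof}
(i)$\Rightarrow$(iii) is trivial.

(i)$\Rightarrow$(ii). Let $K\subseteq\Delta(\mA)$ be compact. The elements given by Lemma~\ref{back} are recurrent along a common sequence. So $\widehat T(K)$ is a Dirichlet subset of $\T$, and Proposition~\ref{C0}(i) applies.

(ii)$\Rightarrow$(i). Let $a_1,\dots,a_N$ have compactly supported transforms, and let $K$ be the union of the supports. By Proposition~\ref{C0}(i), $\widehat T(K)$ is Dirichlet. By Lemma~\ref{local}, $(a_1,\dots,a_N)$ is recurrent for $T_{(N)}$. If $\mA$ is Tauberian, these vectors are dense in $\mA^N$.

(iii)$\Rightarrow$(ii). If $\mA$ is self-adjoint or regular, the proof of (i)$\Rightarrow$(ii) needs only $N=1$. If $\mA$ does not contain $c_0$, then (iii) implies (i) by Corollary~\ref{noc0}.
\end{proof}

The implication (ii)$\Rightarrow$(iii) can fail when $\mA$ is not Tauberian \cite[Example 4.9]{BGJ}. Example~\ref{ex2} will show that (iii)$\Rightarrow$(ii) can fail even when it is.

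\subsection{Rigidity and uniform rigidity}

\begin{theorem}\label{URA}
The following statements are equivalent.
\begin{itemize}
\item[(i)] $T$ is uniformly rigid.
\item[(ii)] $\MT$ is uniformly rigid.
\item[(iii)] $\widehat T(\Delta(\mA))$ is a Dirichlet subset of $\T$.
\end{itemize}
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii) follows from $\|\widehat T^n-1\|_\infty\leq\|T^n-I\|$, and (ii)$\Rightarrow$(iii) from Proposition~\ref{C0}(iii). For (iii)$\Rightarrow$(i), apply Lemma~\ref{local} with $C=\Delta(\mA)$.
\end{proof}

\begin{theorem}\label{rigidA}
If $T$ is rigid, so is $\MT$. The converse holds when $\mA$ is Tauberian.
\end{theorem}

\begin{proof}
If $T$ is rigid along $(n_k)_k$, Lemma~\ref{back} shows that $\widehat T^{n_k}\to1$ uniformly on compact sets. So $\MT$ is rigid, by Proposition~\ref{C0}(ii).

Conversely, if $\MT$ is rigid, the same proposition provides such a sequence. Lemma~\ref{local} then gives $T^{n_k}a\to a$ whenever $\supp\widehat a$ is compact. When these elements are dense, power boundedness extends the convergence to all of $\mA$.
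\end{proof}

\begin{corollary}\label{recrig}
Suppose that $T$ is recurrent. Then $T$ is rigid in each of the following cases.
\begin{itemize}
\item[(i)] $\mA$ is separable and does not contain $c_0$.
\item[(ii)] $\mA$ is Tauberian, $\Delta(\mA)$ is $\sigma$-compact, and $\mA$ is self-adjoint, or regular, or does not contain $c_0$.
\end{itemize}
\end{corollary}

\begin{proof}
Case (i) is contained in Corollary~\ref{noc0}. In case (ii), $\MT$ is recurrent by Theorem~\ref{recA}, and hence rigid by Proposition~\ref{C0}(iv). Now apply Theorem~\ref{rigidA}.
\end{proof}

\subsection{Two counterexamples}

Fix $N\geq1$. Both examples are spaces $X_Y$ equipped with a product, and in both $T$ is the surjective isometry \eqref{defT}. We write $e_k$ for the unit vectors of $c_0$. The first example uses the weighted product of Mirkil \cite{Mi}, which also appears in \cite[Example 4.9]{BGJ}.

\begin{example}\label{ex1}
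There is a separable, semisimple, self-adjoint and regular commutative Banach algebra with countable discrete spectrum, on which $T$ is a multiplier such that $T_{(N)}$ is recurrent, $T_{(N+1)}$ is not recurrent, and $\MT$ is rigid.
\end{example}

\begin{proof}
Let $\mA$ be the space $X_Y$ of Example~\ref{exc0}, with the product $x\cdot y=(x_ky_k/k)_k$. Products lie in $c_0$ and $\|x\cdot y\|\leq\|x\|\|y\|$. So $\mA$ is a commutative Banach algebra, and $T$ is a multiplier. The functionals $\chi_k(x)=x_k/k$ are characters and separate points, so $\mA$ is semisimple.

Let $\chi$ be any character. It does not vanish on all squares, so it does not vanish on $c_0$. Hence $\chi(e_k)\neq0$ for some $k$. From $x\cdot e_k=\chi_k(x)e_k$ we get $\chi=\chi_k$. Thus $\Delta(\mA)=\{\chi_k:k\geq1\}$.

The transform of $ke_k$ is the indicator function of $\{\chi_k\}$. So the spectrum is discrete and $\mA$ is regular. It is self-adjoint because $Y$ is closed under conjugation. Finally, $\widehat T(\chi_k)=z_k$, so $\widehat T^{2^j}\to1$ pointwise, and $\MT$ is rigid by Proposition~\ref{C0}(ii). The assertions on direct sums were proved in Example~\ref{exc0}.
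\end{proof}

For the second example we need a Tauberian algebra in which any $N$ elements have a common zero on a fixed compact set. It is modelled on the functions on an infinite torus that are analytic for a lexicographic order \cite{HL}, with spheres in place of circles.

\begin{example}\label{ex2}
There is a separable Tauberian uniform Banach algebra on which $T$ is a multiplier such that $T_{(N)}$ is recurrent, while neither $T_{(N+1)}$ nor $\MT$ is recurrent.
\end{example}

\begin{proof}
Let $\Sigma$ be the unit sphere of $\C^{N+1}$ and let $K=\Sigma^{\N}$. We write its points as $w=(w_1,w_2,\dots)$, with $w_n=(w_{n,0},\dots,w_{n,N})$. Let $Y_n$ be the linear span of the functions
\[
w\longmapsto q(w_n)\,h(w_{n+1},w_{n+2},\dots),
\]
where $q$ is a holomorphic polynomial on $\C^{N+1}$ with $q(0)=0$, and $h$ is continuous on $\Sigma^\N$. Then $Y_nY_m\subseteq Y_n$ for $n\leq m$. So the closed linear span $Y$ of all the $Y_n$ is a subalgebra of $C(K)$.

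It follows that $\mA=X_Y$ is a separable closed subalgebra of $\ell^\infty$, with the coordinatewise product. It is uniform and semisimple, and $T$ is a multiplier of it. We regard $Y$ as a subalgebra of $\mA$ through the isometry $g\mapsto(g(p_k))_k$.

\emph{Step 1: direct sums.} Any $N$ holomorphic polynomials on $\C^{N+1}$ that vanish at $0$ have a common zero on $\Sigma$. Indeed, their zero set has dimension at least one at $0$. If it missed $\Sigma$, its intersection with the open unit ball would be a compact analytic subset of the ball, and hence finite. See \cite[Chapter 1]{Ch} for these two standard facts.

Now let $F=F_1+\dots+F_n$, where each $F_j\colon K\to\C^N$ has its components in $Y_j$. The map $F_j$ does not depend on $w_1,\dots,w_{j-1}$. Once $w_{j+1},w_{j+2},\dots$ are fixed, it is a polynomial map of $w_j$ that vanishes at $0$. Fix $w_{n+1},w_{n+2},\dots$ arbitrarily. Choose $w_n\in\Sigma$ so that $F_n$ vanishes, then $w_{n-1}\in\Sigma$ so that $F_{n-1}$ vanishes, and so on down to $w_1$. This produces a zero of $F$ in $K$. By uniform approximation and compactness of $K$, any $N$ elements of $Y$ have a common zero.

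On the other hand, the $N+1$ functions $w_{1,0},\dots,w_{1,N}$ belong to $Y$ and have no common zero. By Proposition~\ref{zeros}, $T_{(N)}$ is recurrent and $T_{(N+1)}$ is not.

\emph{Step 2: $\mA$ is Tauberian.} The $e_k$ and the $Y_n$ span a dense subspace, so it is enough to see that their transforms have compact support. For the idempotents $e_k$ this is clear.

Let $g\in Y_n$, and put $v_i(w)=w_{n+1,i}$ for $0\leq i\leq N$. Then $v_i\in Y_{n+1}$. For every $m\geq1$, the function $\overline v_i^{\,m}g$ belongs to $Y_n$ and has norm at most $\|g\|$. Let $\chi$ be a character of $\mA$ with $\chi(g)\neq0$. The identity $(\overline v_ig)^m=(\overline v_i^{\,m}g)\,g^{m-1}$ gives
\[
|\chi(\overline v_ig)|^m\leq\|g\|\,|\chi(g)|^{m-1}.
\]
Taking $m$-th roots and letting $m\to\infty$, we find $|\chi(\overline v_ig)|\leq|\chi(g)|$. Since $\sum_i|v_i|^2=1$, we have $g=\sum_iv_i\,(\overline v_ig)$, and so
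\[
|\chi(g)|\leq|\chi(g)|\sum_{i=0}^N|\chi(v_i)|.
\]
Therefore $\supp\widehat g$ lies in the set where $\sum_i|\widehat v_i|\geq1$. This set is compact, because each $\widehat v_i$ vanishes at infinity.

\emph{Step 3.} As $\mA$ is Tauberian and $T_{(N+1)}$ is not recurrent, Theorem~\ref{recA} shows that $\MT$ is not recurrent.
\end{proof}

\section{The group algebra and the Fourier algebra}

Let $G$ be a locally compact group. It is shown in \cite[Theorems B(3) and C(ii)]{BGJ} that power-bounded recurrent multipliers are rigid on the Fourier algebra $A(G)$, for $\sigma$-compact $G$, and in particular on $L^1(\T)$. When $G$ is second countable, this is true of all operators on these spaces, whether or not they are multipliers.

\begin{corollary}
Let $X$ be $A(G)$ or $L^p(G)$ with $1\leq p<\infty$, and let $T$ be a power-bounded recurrent operator on $X$.
\begin{itemize}
\item[(i)] $T_{(N)}$ is recurrent for every $N$.
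\item[(ii)] If $G$ is second countable, then $T$ is rigid.
\end{itemize}
By contrast, if $G$ is infinite and second countable, then $C_0(G)$ carries a power-bounded recurrent operator that is not rigid.
\end{corollary}

\begin{proof}
The spaces $L^1(G)$ and $A(G)$ are preduals of von Neumann algebras (see \cite{Ey} for the latter), and so are weakly sequentially complete \cite[Corollary III.5.2]{Ta}. The other spaces $L^p(G)$ are reflexive. Hence none of them contains $c_0$. They are separable when $G$ is second countable, and Corollary~\ref{noc0} gives (i) and (ii).

If $G$ is infinite, it has a sequence of pairwise disjoint nonempty open sets. Functions of norm one supported in these sets span a copy of $c_0$ in $C_0(G)$. If $G$ is also second countable, then $C_0(G)$ is separable and Theorem A applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Au} J.-M. Aug\'e, \emph{Linear operators with wild dynamics}, Proc. Amer. Math. Soc. 140 (2012), 2103--2116.

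\bibitem{BGJ} M. J. Beltr\'an-Meneu, J. Galindo and E. Jord\'a, \emph{Recurrent and rigid multipliers on commutative Banach algebras. The Fourier algebra}, arXiv:2611.09186.

\bibitem{BP} C. Bessaga and A. Pe\l czy\'nski, \emph{On bases and unconditional convergence of series in Banach spaces}, Studia Math. 17 (1958), 151--164.

\bibitem{BS} G. Bulancea and H. N. Salas, \emph{Recurrent operators on function spaces}, arXiv:2406.03650.

\bibitem{Ch} E. M. Chirka, \emph{Complex Analytic Sets}, Kluwer, 1989.

\bibitem{CMP} G. Costakis, A. Manoussos and I. Parissis, \emph{Recurrent linear operators}, Complex Anal. Oper. Theory 8 (2014), 1601--1643.

\bibitem{Ei} T. Eisner, \emph{Rigidity of contractions on Hilbert spaces}, arXiv:0909.4695.

\bibitem{AL} E. H. El Abdalaoui and M. Lin, \emph{Operator ergodic theorems with M\"obius ``weights''}, arXiv:2607.15960.

\bibitem{Ey} P. Eymard, \emph{L'alg\`ebre de Fourier d'un groupe localement compact}, Bull. Soc. Math. France 92 (1964), 181--236.

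\bibitem{FK} B. Farkas and H. Kreidler, \emph{Relative compactness of orbits and geometry of Banach spaces}, arXiv:2003.11364.

\bibitem{GLP} S. Grivaux, A. L\'opez-Mart\'inez and A. Peris, \emph{Questions in linear recurrence I: the $T\oplus T$-recurrence problem}, Anal. Math. Phys. 15 (2025), article 1; see also arXiv:2212.03652.

\bibitem{HL} H. Helson and D. Lowdenslager, \emph{Prediction theory and Fourier series in several variables}, Acta Math. 99 (1958), 165--202.

\bibitem{Kad} M. I. Kadets, \emph{On the integration of almost periodic functions with values in a Banach space}, Funct. Anal. Appl. 3 (1969), 228--230.

\bibitem{KK} J.-P. Kahane and Y. Katznelson, \emph{Sur les alg\`ebres de restrictions des s\'eries de Taylor absolument convergentes \`a un ferm\'e du cercle}, J. Anal. Math. 23 (1970), 185--197.

\bibitem{Kan} E. Kaniuth, \emph{A Course in Commutative Banach Algebras}, Graduate Texts in Mathematics 246, Springer, 2009.

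\bibitem{Ko} T. W. K\"orner, \emph{A pseudofunction on a Helson set. I}, Ast\'erisque 5 (1973), 3--224.

\bibitem{Mi} H. Mirkil, \emph{A counterexample to discrete spectral synthesis}, Compositio Math. 14 (1959--60), 269--273.

\bibitem{Ry} V. I. Rybakov, \emph{Theorem of Bartle, Dunford, and Schwartz concerning vector measures}, Math. Notes 7 (1970), 147--151.

\bibitem{SS} M. Saavedra and M. Stadlbauer, \emph{Quasi-rigid operators and hyper-recurrence}, arXiv:2403.17904.

\bibitem{So} A. Sobczyk, \emph{Projection of the space $(m)$ on its subspace $(c_0)$}, Bull. Amer. Math. Soc. 47 (1941), 938--947.

\bibitem{Ta} M. Takesaki, \emph{Theory of Operator Algebras I}, Springer, 1979.

\end{thebibliography}

\end{document}
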